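\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\psib}{\bar\psi}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title{Renormalization of the Full\\ Non-commutative Gross-Neveu Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Gross-Neveu model on the Moyal plane, in a constant magnetic
background $\Omega\neq0,\pm1$, is renormalizable to all orders with all six of its
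quartic interactions. Vignes-Tourneret had established this for the three orientable
interactions and left the other three open. We also show that $\Omega$ needs no
counterterm. The proof rests on a height function for ribbon graphs, which identifies
the sets of faces that can carry a divergence.
\end{abstract}

\section{Introduction}

Field theories on Moyal spaces suffer in general from UV/IR mixing. A non-planar graph
which is finite by itself becomes singular at small momentum, and chains of such graphs
create divergences that no local counterterm removes \cite{MRS,CR}. Grosse and
Wulkenhaar cured this for the $\Phi^4_4$ model by adding a harmonic potential \cite{GW}.
Multi-scale proofs followed, in the matrix basis \cite{RVW} and in $x$-space
\cite{GMRV}. For fermions the counterpart of the harmonic potential is a constant
magnetic field, measured by a parameter $\Omega$. Its effect is harder to control,
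because the propagator $C(x,y)$ then decays in $x-y$ but merely oscillates in $x+y$.

The two-dimensional Gross-Neveu model has six quartic Moyal interactions. In three of
them, called orientable, $\psi$ and $\psib$ alternate. Vignes-Tourneret proved that the
model with these three is renormalizable to all orders for $0\le\Omega<1$ \cite{VT}. His
method turns oscillations into decreasing functions, and he could not show that these
are independent when the other three interactions are present. The full model was
nevertheless expected to be renormalizable \cite[Ch.~4]{These},
\cite[Sec.~4.4]{Wallet}. Later, Rivasseau and Tanasa found the dependence of the power
counting on the genus \cite{RT}, and Lakhoua, Vignes-Tourneret and Wallet computed the
one-loop beta functions \cite{LVW}. Both papers deal with orientable models. A study of
the non-orientable case is announced in \cite{LVW}, but we know of no proof for it. This
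case is the real test of the magnetic field as a remedy for UV/IR mixing, since the
orientable model is renormalizable even at $\Omega=0$.

In this paper we prove that the full model is renormalizable for every real
$\Omega\neq0,\pm1$. Its Schwinger functions converge order by order, the limit does not
depend on the form of the cut-off, and $\Omega$ is not renormalized. The last point was
observed at one loop in the orientable case in \cite{LVW}.

The propagator is a superposition of magnetic translations. Each of them multiplies the
field by one plane wave on the left and by another on the right, and the two wave
vectors have the fixed ratio $(1+\Omega)/(1-\Omega)$ up to sign. Every closed face thus
imposes one linear constraint, and power counting becomes the computation of a rank. A
set of faces lowers the rank only if it carries an integer height which changes by one
across each line. The faces around a non-planar tadpole never do, and this removes the
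mixing. Planar graphs with one broken face always do, and this protects $\Omega$.

Several ingredients are borrowed. The left and right actions of the magnetic operator
are familiar from \cite{LSZ}, and power counting on the dual graph from \cite{RVW}. Our
heights are those of the six-vertex model \cite{vB}. The word ``balanced'' and the
description of the rank by balanced components come from gain graphs \cite{Zas}. We use
the effective expansion of \cite{GN,Riv}. That ring-shaped four-point divergences can be
absorbed in the mass was seen by Chepelev and Roiban \cite{CR} and exploited in
\cite{VT}. No estimate of \cite{VT} is used below.

Section \ref{sec:model} defines the model and states the theorem. In section
\ref{sec:osc} the oscillations are converted into linear constraints. Section
\ref{sec:pc} gives the power counting and section \ref{sec:ren} the renormalization.
Three appendices contain the proofs of auxiliary lemmas.

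\section{Model and notations}\label{sec:model}

For $\theta>0$ the Moyal product on $\R^2$ is
\[
(f\star g)(x)=\int\frac{dy\,dk}{(2\pi)^2}\,f(x+\tfrac12\Theta k)\,g(x+y)\,e^{\imath k\cdot y},
\qquad \Theta=\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix}.
\]
We put $\Pi=-\imath\partial+2\Omega\,\Theta^{-1}x$, so that $[\Pi_0,\Pi_1]=\imath b$ with
$b=4\Omega/\theta$, and
\[
\gamma^0=\imath\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma^1=\imath\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma=\imath\gamma^0\gamma^1 .
\]
The $\gamma^\mu$ satisfy $\{\gamma^\mu,\gamma^\nu\}=-2\delta^{\mu\nu}$. They are
symmetric, as in the Fierz identities of \cite{VT}. The action is
$\int\psib(\slashed\Pi+m)\psi+V_\lambda$, with $m\in\R$ and $V_\lambda$ given below.

\paragraph{Symbols.}
Let $T(u)=e^{\imath u\cdot\Pi}$. To a $2\times2$ matrix-valued symbol
$a(p)=\int du\,\check a(u)e^{\imath p\cdot u}$ we associate the operator
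$a(\Pi)=\int du\,\check a(u)T(u)$. Let $\Gamma^s$ be the Fr\'echet space of symbols with
$|\partial^\eta a(p)|\le K_\eta\jp^{s-|\eta|}$, where $\jp=(1+p^2)^{1/2}$. The
composition of operators corresponds to the Weyl product $\#$ with Planck constant $b$.
We use the following standard fact \cite[Thm.~18.5.4]{Hor}: the bilinear maps
$a\sh a'$ and $a\sh a'-aa'$ are continuous from $\Gamma^s\times\Gamma^{s'}$ to
$\Gamma^{s+s'}$ and to $\Gamma^{s+s'-2}$ respectively. Also, $(a,f)\mapsto a(\Pi)f$ is
continuous from $\Gamma^s\times\mathcal S$ to $\mathcal S$. To see this, write
$\check a$ as a power of $1-\Delta$ applied to a bounded, rapidly decreasing function.

A real orthogonal matrix $O$ acting on the spin index defines $\hat O\in O(2)$ by
$O\slashed pO^{-1}=\gamma\cdot\hat Op$, and $\det\hat O=\det O$. It acts on symbols by
$a\mapsto Oa(\hat O^{-1}\cdot)O^{-1}$. We call \emph{rotations} the elements of $SO(2)$,
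and write $R$ for the action of $O=\mathrm{diag}(1,-1)$. Thus $R\slashed p=\slashed p$
and $R\sigma=-\sigma$. The reflection $R$ is not a symmetry of the model, but it will be
one at leading order.

\begin{defn}
$\cP^s$ is the Fr\'echet space of rotation invariant symbols $a$ such that
$a\in\Gamma^{s+\eps}$ and $(1-R)a\in\Gamma^{s-1+\eps}$ for all $\eps>0$.
\end{defn}

Rotations preserve $\#$, and $R$ changes $b$ into $-b$. Since $b$ only affects terms two
orders down, $\#$ maps $\cP^s\times\cP^{s'}$ continuously to $\cP^{s+s'}$.

\paragraph{Propagator.}
Set $t_b=\tanh(bt)/b$, with $t_0=t$. The next lemma, proved in appendix \ref{app:prop},
gives the symbol of the Mehler kernel of \cite{GRV}.

\begin{lemma}[Propagator]\label{lem:prop}
Let $(m,\Omega)\neq(0,0)$. The propagator $(\slashed\Pi+m)^{-1}$ has the symbol
\begin{equation}\label{eq:C}
C(p)=\int_0^\infty dt\,e^{-tm^2}\big[m(1+bt_b\sigma)-(1-b^2t_b^2)\slashed p\big]e^{-t_bp^2}.
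\end{equation}
For $m=0$ the inverse is taken on the orthogonal complement of the zero modes. The
integral $C_\Lambda$ over $t\ge\Lambda^{-2}$ is a Schwartz function, and
$C_\Lambda\to C$ in $\cP^{-1}$ as $\Lambda\to\infty$.
\end{lemma}

\paragraph{Interactions.}
With a sum over the spin indices $a,b$,
\begin{align*}
4V_\lambda=\int\Big(&\lambda_1\,\psib_a\star\psi_a\star\psib_b\star\psi_b
+\lambda_2\,\psi_a\star\psib_a\star\psi_b\star\psib_b
+\lambda_3\,\psib_a\star\psi_b\star\psib_a\star\psi_b\\
{}+{}&\lambda_4\,\psib_a\star\psib_b\star\psi_a\star\psi_b
+\lambda_5\,\psib_a\star\psib_b\star\psi_b\star\psi_a
+\lambda_6\,\psib_a\star\psib_a\star\psi_b\star\psi_b\Big).
\end{align*}
The first line is orientable and the second is non-orientable. The $O(2)$-invariant
tensors of rank four are spanned by the three pairings of their indices \cite{Weyl}.
Hence \emph{the $V_\lambda$ are exactly the quartic Moyal vertices with an
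$O(2)$-invariant spin tensor.}

The cut-off theory has covariance $C_\Lambda(\Pi)$ and interaction
\begin{equation}\label{eq:bare}
V_{\lambda^\Lambda}+\int\psib\,\big(\delta Z\,\slashed\Pi+\delta m+\delta m'\sigma\big)\psi .
\end{equation}
Its connected Schwinger functions $S^\Lambda_N$, $N\ge2$, are the formal sums of its
connected graphs with $N$ legs.

\begin{thm}[BPHZ theorem for the full model]\label{thm:main}
Let $\theta>0$, $m\in\R$ and $\Omega\in\R\setminus\{0,\pm1\}$. There exist formal power
series in $\lambda=(\lambda_1,\dots,\lambda_6)$, depending on $\Lambda$,
\[
\lambda^\Lambda=\lambda+O(\lambda^2),\qquad \delta Z,\ \delta m,\ \delta m'=O(\lambda),
\]
such that every coefficient of every $S_N^\Lambda$ converges in $\mathcal S'(\R^{2N})$ as
$\Lambda\to\infty$. Moreover:
\begin{enumerate}
\item[(i)] If $m=0$, then $\delta m=\delta m'=0$.
\item[(ii)] If $\lambda_4=\lambda_5=\lambda_6=0$, the same holds for $\lambda^\Lambda$.
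In this case the theorem is also true for $\Omega=0$, $m\ne0$.
\item[(iii)] One may replace $C_\Lambda$ by any family of Schwartz symbols tending to $C$
in $\cP^{-1}$. With the counterterms \eqref{eq:ct}, the limit is the same.
\end{enumerate}
\end{thm}

The operator $\slashed\Pi$ in \eqref{eq:bare} contains the original $\Omega$, so there is
no separate counterterm for the magnetic field. From now on we assume:
\begin{equation}\label{eq:H}
\Omega\neq\pm1,\quad\text{and either $\Omega\neq0$ or all vertices are orientable.}
\end{equation}
We put
\[
\alpha=1-\Omega,\qquad\beta=1+\Omega,\qquad\varrho=\beta/\alpha .
\]
Then $\alpha\beta\ne0$, and $|\varrho|\neq1$ unless $\Omega=0$.

\paragraph{Multi-scale analysis.}
Fix $M=2$. A smooth radial dyadic partition of unity cuts a symbol into slices,
$a=\sum_{i\ge0}a^i$, with $a^i$ supported where $\jp$ is of order $M^i$. For
$a\in\cP^{-1}$ and every $\eps>0$,
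\begin{equation}\label{eq:slice}
\check a^i(u)=M^iF_i(M^iu),\qquad F_i=O(M^{\eps i}),\qquad (1-R)F_i=O(M^{(\eps-1)i})
\end{equation}
in every Schwartz seminorm. An \emph{attribution} $\mu$ gives a scale $i_l\ge0$ to each
line $l$ of a graph. We write $S_i=\{l: i_l\ge i\}$, and $i_v$ for the largest scale of a
line at the vertex $v$.

\subsection{Graphs and heights}

A \emph{graph} is a connected ribbon graph whose vertices have two $\psi$ and two $\psib$
half-edges, in any cyclic order. A line joins a $\psi$ to a $\psib$. The unpaired
half-edges are the \emph{legs}; their number $N$ is even and we assume $N\ge2$. A
\emph{subgraph} is a graph made of some vertices and some of the lines between them.
The underlying surfaces are always orientable, whatever the interaction.

A face is \emph{broken} if it carries a leg and \emph{closed} otherwise. Let $G$ have
$|G|$ vertices, $L$ lines, genus $g$ and $F$ faces, of which $B$ are broken. From
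$4|G|=2L+N$ and $|G|-L+F=2-2g$ we get
\begin{equation}\label{eq:euler}
2F-L=4-4g-N/2 .
\end{equation}
The graph is \emph{planar regular} if $g=0$ and $B=1$. The legs cut the broken faces into
$N$ \emph{segments}. A \emph{cell} is a closed face or a segment. The \emph{charge} of a
face is its number of $\psi$ legs minus its number of $\psib$ legs.

At a vertex, the corner before a $\psi$ or after a $\psib$ is the \emph{$\alpha$-side} of
that half-edge. The other adjacent corner is its \emph{$\beta$-side}. A line connects
$\alpha$-side to $\alpha$-side, so every line and every leg has one cell on its
$\alpha$-side and one, possibly the same, on its $\beta$-side.

\begin{defn}
A \emph{height} is an integer function $h$ on the cells such that
$h(\alpha\text{-side})=h(\beta\text{-side})+1$ for every line and every leg. A graph is
\emph{balanced} if it has a height.
\end{defn}

If $H$ is a planar regular four-point subgraph of $G$, we write $G/H$ for the graph in
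which $H$ is replaced by a vertex. If $H$ is a balanced two-point subgraph, $G/H$ is
obtained by removing $H$ and joining its two ends.

\begin{lemma}[Heights]\label{lem:height}
\begin{enumerate}
\item[(a)] A height is unique up to a constant. Subgraphs of balanced graphs are balanced.
\item[(b)] All faces of a balanced graph have charge zero. A planar graph whose faces all
have charge zero is balanced. In particular, planar regular graphs are balanced, and
balanced two-point graphs have $B=1$.
\item[(c)] A graph with only orientable vertices is balanced, and $\psi$ and $\psib$ legs
alternate on each of its faces.
\item[(d)] In both cases above, $G$ is balanced if and only if $G/H$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
View $h$ as a function on corners. Going around a vertex it drops by one at each $\psi$
and rises by one at each $\psib$. So it exists at each vertex separately and is unique
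there up to a constant. This gives (a).

Choose these constants arbitrarily. Each line then has an integer mismatch between its
two ends, the same on both sides. The graph is balanced if and only if the signed
mismatches add up to zero on every cycle. On the boundary of a face they add up to the
charge, up to sign. In genus zero the face boundaries generate all cycles. This gives (b).

At an orientable vertex each corner is the $\alpha$-side of both adjacent half-edges or
the $\beta$-side of both. Giving it height $1$ or $0$ accordingly proves (c). Finally $H$
is balanced, and the heights of its segments are those of the corners of a vertex, or of
the two sides of a line. This gives (d).
\end{proof}

\subsection{Skeletons and primitive graphs}

A \emph{skeleton} is a graph with no proper balanced two-point subgraph. An
\emph{insertion} is a one-particle irreducible balanced two-point graph, of any genus. By
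a \emph{tadpole} we mean an insertion with one vertex; the non-planar tadpole, which has
$B=2$, is not one. The two lemmas of this subsection are proved in appendix
\ref{app:comb}.

\begin{lemma}[Skeleton expansion]\label{lem:skel}
The balanced two-point graphs are the chains of insertions. Every other graph is obtained
in exactly one way from a skeleton, itself not a balanced two-point graph, by placing
chains of insertions on its lines and legs. Every insertion is obtained in exactly one
way from a balanced two-point skeleton by placing such chains on its lines.
\end{lemma}

Given an attribution on $G$, a connected component $H$ of some $S_i$ is
\emph{contractible} if it is a planar regular four-point graph, $H\neq G$, and $G/H$ is
not a tadpole. The pair $(G,\mu)$ is \emph{primitive} if $G$ is a skeleton with at least
one line, is not a tadpole, and has no contractible component.

\begin{lemma}[Effective vertices]\label{lem:prim}
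Consider the pairs $(G,\mu)$ in which $G$ is a skeleton with at least one line and is not
a tadpole. Contracting the maximal contractible components is a bijection from these
pairs to the following data:
\begin{itemize}
\item a primitive pair $(G',\mu')$;
\item for each vertex $v$ of $G'$, a planar regular four-point skeleton $H_v$ (possibly a
single vertex) whose legs match the half-edges of $v$, with an attribution all of whose
scales exceed $i_v$.
\end{itemize}
The contraction preserves $N$, $g$, $B$, the smallest scale, and the property of being
balanced.
\end{lemma}

\section{From oscillations to linear constraints}\label{sec:osc}

\subsection{The face constraints}

Write $y\wedge z=y\cdot\Theta^{-1}z$ and $W(y)(x)=e^{\imath x\wedge y}$. The definition of
$\star$ gives $W(y)\star f=W(y)f(\cdot+y/2)$ and $f\star W(y)=W(y)f(\cdot-y/2)$. Hence
\begin{gather}
W(y)\star W(z)=e^{\frac\imath2y\wedge z}\,W(y+z),\qquad
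\int W(y)=(2\pi\theta)^2\delta(y),\label{eq:W}\\
T(u)f=W(\alpha u)\star f\star W(-\beta u),\qquad
T(u)^tf=W(-\beta u)\star f\star W(\alpha u).\label{eq:T}
\end{gather}
For a half-edge $e$, let $T_e=T$ if it is a $\psi$ and $T_e=T^t$ if it is a $\psib$. In
both cases $T_e(u)$ puts $W(\alpha u)$ on the $\alpha$-side and $W(-\beta u)$ on the
$\beta$-side.

We need vertices slightly more general than $V_\lambda$. A \emph{kernel} is a
spin-tensor-valued distribution $\nu$ on $(\R^2)^4$, given for each ordering of two
$\psi$ and two $\psib$ and compatible with cyclic relabelling. It defines the vertex
\begin{equation}\label{eq:vertex}
\int\nu(dz)\int T_1(z_1)f_1\star T_2(z_2)f_2\star T_3(z_3)f_3\star T_4(z_4)f_4 .
\end{equation}
The group $O(2)$ acts on kernels by $O$ on each index and $\hat O$ on each $z_e$. The
kernel of $-V_\lambda$ is a tensor times $\delta(z)$, which we denote by $\lambda\delta$.

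The legs of graphs are labelled. A connected ribbon graph with labelled legs has no
automorphism, so all graphs have weight one once the vertex is summed over its cyclic
rotations. Spin indices are contracted as in a purely odd vector space. This produces the
fermionic signs and commutes with the substitution of subgraphs. We leave these
contractions implicit.

Let each line $l$ of $G$ carry a Schwartz symbol $a_l$ and each vertex $v$ a kernel
$\nu_v$, with variables $z_v\in(\R^2)^4$. Let $z_l,z_l'$ be the variables at the two ends
of $l$. Given vectors $x_l$ attached to the lines, and possibly to the legs, put for each
cell $c$
\[
E_c(x)=\alpha\sum_{l:\ \alpha\text{-side}=c}x_l\;-\;\beta\sum_{l:\ \beta\text{-side}=c}x_l .
\]
Define
\begin{gather}
d\varsigma(u)=(2\pi\theta)^{2-2g-2B}\prod_ldu_l\prod_{c\text{ closed}}\delta(E_c(u)),\notag\\
\Phi(u,z)=e^{\imath Q(u,z)}\prod_l\check a_l(u_l-z_l-z'_l),\qquad
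I_G(X)=\Big\langle\bigotimes_v\nu_v,\int d\varsigma(u)\,\Phi(u,z)X(u,z)\Big\rangle .\label{eq:I}
\end{gather}
Here $Q$ is a real linear combination of wedge products of the variables. It depends only
on the graph and on $\Omega$, and we shall not need its value.

\begin{lemma}[Amplitudes]\label{lem:amp}
The amputated amplitude of $G$ on test functions $f_e$ is $I_G(X_f)$, where
\[
X_f=\prod_{\text{broken faces}}\int f_{e_1}\star W(y_{c_1})\star\dots\star f_{e_r}\star W(y_{c_r}),
\qquad y_c=E_c(u,z^{\rm legs}),
\]
and $e_1,c_1,\dots,e_r,c_r$ are the successive legs and segments of the face. The forms
$E_c$ of the closed faces are linearly independent. So $d\varsigma$ is a Lebesgue measure
on $\cV\otimes\R^2$, where $\cV\subset\R^L$ is their common null space.
\end{lemma}

\begin{proof}
The line $l$ with the translations at its ends is the operator $T(z_l)a_l(\Pi)T(z_l')$.
Up to a phase it equals $\int du_l\,\check a_l(u_l-z_l-z_l')T(u_l)$. Expand $T(u_l)$ by
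\eqref{eq:T} and contract the two fields by means of the identities
\[
\sum_n\int A\star\phi_n\int A'\star\bar\phi_n=\int A\star A',\qquad
\sum_n\int A\star\phi_n\star A'\star\bar\phi_n=\frac{1}{(2\pi\theta)^2}\int A\int A',
\]
valid for an orthonormal basis $(\phi_n)$ of $L^2$. This leaves one integral per face,
containing the plane waves and test functions met along that face. The second identity is
used $F-1+g$ times. Now apply \eqref{eq:W}. The only oscillatory integrals are those of
the closed faces, and they give the delta functions.

A linear relation between these $E_c$ is a function $\varphi$ on the faces, zero on the
broken ones, such that
\begin{equation}\label{eq:phi}
\alpha\,\varphi(\alpha\text{-side of }l)=\beta\,\varphi(\beta\text{-side of }l)
\end{equation}
for all lines $l$. The dual graph is connected, there is a broken face, and
$\alpha\beta\neq0$. Hence $\varphi=0$.
\end{proof}

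All derivatives of $X_f$ are polynomially bounded. Indeed Schwartz functions are
trace-class operators for $\star$, each $W(y)$ is unitary, and a derivative in $y$
produces a factor $x$ on a test function or a factor $y$.

\subsection{Balanced graphs}

\begin{lemma}\label{lem:bal}
Let $G$ be balanced, with $B=1$. Then
$X_f=e^{\imath Q'}\int T_1(\zeta_1)f_1\star\dots\star T_N(\zeta_N)f_N$ on the support of
$d\varsigma$. Here the $\zeta_e$ are linear combinations of the variables $u,z$ with real
coefficients, and $Q'$ has the same form as $Q$.
\end{lemma}

\begin{proof}
For a height $h$ we have $\sum_c\varrho^{h(c)}E_c=0$ identically, because
$\alpha\varrho=\beta$. So on the support of $d\varsigma$ the segment variables satisfy
$\sum_c\varrho^{h(c)}y_c=0$. Translating the legs by $\zeta$ puts the plane wave
$W(E_c(\zeta))$ on the segment $c$, up to a phase. The $N$ segments form one cycle, so
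$\sum_c\varrho^{h(c)}E_c(\zeta)=0$ is the only linear relation between the $E_c(\zeta)$.
Therefore $E_c(\zeta)=y_c$ can be solved for $\zeta$.
\end{proof}

For such graphs we absorb $Q'$ in $Q$. If $G$ is planar regular with $N=4$, we choose the
solution $\zeta$ of least norm. The amplitude is then a vertex \eqref{eq:vertex} with
kernel
\[
\langle\nu_G,\chi\rangle=I_G(\chi\circ\zeta).
\]
If $N=2$, we put the whole translation on the $\psi$ leg. Let $c$ and $c'$ be the segments
on the $\alpha$-side and the $\beta$-side of the legs, and $z_1,z_2$ the variables of the
legs. The amplitude is then the operator $\Sigma_G(\Pi)$, with
\begin{equation}\label{eq:zeta}
\Sigma_G(p)=I_G(e^{\imath p\cdot\zeta}),\qquad \zeta=\ell(u)+z_1+z_2,\qquad
\ell=E_c/\alpha=-E_{c'}/\beta\ \text{ on }\cV .
\end{equation}
Thus a balanced two-point graph is a function of $\Pi$ alone, even when its vertices are
non-orientable.

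These formulas only regroup plane waves. So amplitudes and kernels are unchanged if a
planar regular four-point subgraph $H$ is replaced by a vertex with kernel $\nu_H$. They
are also unchanged if a balanced two-point subgraph $H$ between lines $a$ and $a'$ is
replaced, with these lines, by a single line $a\sh\Sigma_H\sh a'$.

The measure $d\varsigma$ is $O(2)$-invariant, and $Q$ is multiplied by $\det O$. Hence
$\nu_G$ and $\Sigma_G$ are rotation invariant if the $a_l$ and $\nu_v$ are. Moreover
$R\nu_G$ and $R\Sigma_G$ are obtained by the substitution
\begin{equation}\label{eq:refl}
(a_l,\ \nu_v,\ Q)\longmapsto(Ra_l,\ R\nu_v,\ -Q).
\end{equation}

\section{Power counting}\label{sec:pc}

For a set $S$ of lines, let $r(S)$ be the dimension of the space of functions $\varphi$ on
the faces which vanish on the broken faces and satisfy \eqref{eq:phi} for all
$l\notin S$. The \emph{degree} of $S$ is
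\[
d(S)=2r(S)-|S| .
\]
We first show that these degrees control the amplitudes, and then compute them.

\subsection{The multi-scale bound}

We measure kernels at scale $j$ by
\[
|\chi|_{j,k,n}=\max_{|\eta|\le k}\ \sup_z\frac{M^{-j|\eta|}|\partial^\eta\chi(z)|}{(1+M^j|z|)^n},
\qquad
\|\nu\|_{j,k,n}=\sup_{\chi\in C_c^\infty,\ |\chi|_{j,k,n}\le1}|\langle\nu,\chi\rangle| .
\]
A kernel of finite norm is a sum of derivatives, of order at most $k$, of measures with
$n$ moments. It therefore acts on every smooth $\chi$ with $|\chi|_{j,k,n}<\infty$, with
the same bound, and tensor products can be estimated one factor at a time. For $i\ge j$
and $k\ge1$,
\begin{equation}\label{eq:taylor}
\|\nu\|_{j,k,n}\le\|\nu\|_{i,k,n},\qquad
\|\nu-\langle\nu,1\rangle\delta\|_{j,k,n}\le KM^{j-i}\|\nu\|_{i,k,n+1}.
\end{equation}
The second inequality follows from
$|\chi-\chi(0)|_{i,k,n+1}\le KM^{j-i}|\chi|_{j,k,n}$.

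Let $\cU_k$ be the space of sequences $U=(U_j)_{j\ge-1}$ of rotation invariant kernels
for which all the seminorms
\begin{equation}\label{eq:U}
\sup_jM^{-\eps j}\Big(\|U_j\|_{j,k,n}+M^j\|(1-R)U_j\|_{j,k,n}\Big),
\qquad\eps>0,\ n\in\mathbb N,
\end{equation}
are finite.

Let $G$ have at least one line, and let $\mu$ be an attribution. Choose $a_l\in\cP^{-1}$
for each line and $U^v\in\cU_k$ for each vertex. Put the slice $a_l^{i_l}$ on $l$ and the
kernel $U^v_{i_v}$ on $v$. Introduce the rescaled variables $\tilde u_l=M^{i_l}u_l$ and
$\tilde z_v=M^{i_v}z_v$, and the weight $w=1+|\tilde u|+|\tilde z|$. Let $[X]_n$ be the
supremum of $w^{-n}|\partial_{\tilde z}^\eta X|$, over derivatives of order at most $k$
in each $\tilde z_v$.

For a monomial $D$ in the derivatives $\partial/\partial\tilde u_l$, let $I_D(X)$ be
\eqref{eq:I} with $D\Phi$ in place of $\Phi$. Let $I'_D(X)$ be its image under
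\eqref{eq:refl}.

\begin{lemma}\label{lem:bound}
For all $n$ and $\eps>0$,
\[
|I_D(X)|+M^{\min\mu}\,|I_D(X)-I'_D(X)|\le K\,[X]_n\,M^{\eps\max\mu}\prod_{i\ge1}M^{d(S_i)} .
\]
The constant $K$ does not depend on $\mu$ or $X$. It is bounded by a product of
seminorms of the $a_l$ and the $U^v$.
\end{lemma}

\begin{proof}
Put $x_l=M^{i_l}(u_l-z_l-z_l')$. Since $i_l\le i_v$ at both ends of $l$, the vector $x_l$
is $\tilde u_l$ minus a combination of the $\tilde z$ with coefficients at most one. In
particular $w\le K\prod_l(1+|x_l|)\prod_v(1+|\tilde z_v|)$. In the rescaled variables $Q$
is a quadratic form with coefficients $O(M^{-2\min\mu})$. So the derivatives of
$e^{\imath Q}$ are bounded by powers of $w$, uniformly in $\mu$. By \eqref{eq:slice}, for
any $\eps'>0$ and some $n'$ independent of $\mu$,
\[
|\partial^\eta_{\tilde z}(X\,D\Phi)|\le K[X]_n\prod_v(1+|\tilde z_v|)^{n'}
\prod_l\frac{M^{(1+\eps')i_l}}{(1+|x_l|)^3}.
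\]

The forms $E_c$ of the $F-B$ closed faces are the rows of a matrix of full rank whose
columns are indexed by the lines. Select a basis of columns by going through the lines in
order of increasing scale and keeping each column that is independent of those already
kept. The columns outside $S_i$ have rank $F-B-r(S_i)$. Hence exactly $r(S_i)$ selected
lines belong to $S_i$.

Solve the delta functions for the selected $u_l$, and bound the corresponding factors
$(1+|x_l|)^{-3}$ by one. Each remaining $u_l$ integral gives $KM^{-2i_l}$, whatever the
value of $z$. Apart from the powers $M^{\eps'i_l}$, the result is
\[
\prod_lM^{-i_l}\prod_{l\text{ selected}}M^{2i_l}=\prod_{i\ge1}M^{2r(S_i)-|S_i|}.
\]
Applying the kernels costs $K\prod_vM^{\eps'i_v}$ by \eqref{eq:U}. With $\eps'$ small
enough this proves the bound on $I_D$.

For the difference, perform the substitution \eqref{eq:refl} one factor at a time. Each
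term then contains $(1-R)a_l^{i_l}$, or $(1-R)U^v_{i_v}$, or
$e^{\imath Q}-e^{-\imath Q}$. These gain respectively $M^{-i_l}$, $M^{-i_v}$ and
$M^{-2\min\mu}$, the last one also after differentiation. Each gain is at most
$M^{-\min\mu}$.
\end{proof}

At most $(t+1)^L$ attributions have $\max\mu=t$. So for $0<\eps<1/2$,
\begin{equation}\label{eq:sum}
\sum_{\mu:\ \max\mu\ge j}M^{\eps\max\mu}\,M^{-(\max\mu-j)}\le KM^{2\eps j}.
\end{equation}

\subsection{The degrees}

Let $S$ be a non-empty set of lines. Its connected components are subgraphs $H$, with
their own invariants $N_H$, $g_H$, $F_H$, $B_H$, $L_H$. Cap all the faces of $G$ to get a
closed surface. The components of the complement of the ribbon graph $S$ in this surface
are the \emph{regions}. Every face of $G$, and every line or vertex outside $S$, lies in
one region. Two faces lie in the same region exactly when one can pass from one to the
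other by crossing lines outside $S$. Every face of a component $H$ bounds one region.

On a region, a solution of \eqref{eq:phi} is determined by its value on one face. Call the
region \emph{free} if it contains no broken face of $G$ and has a non-zero solution. Then
$r(S)$ is the number of free regions.

\begin{lemma}\label{lem:free}
A free region carries an integer function $h$ on its faces such that
$h(\alpha\text{-side})=h(\beta\text{-side})+1$ for each of its lines. A face of a
component $H$ which bounds a free region has charge zero.
\end{lemma}

\begin{proof}
A non-zero solution takes its values in $\varphi_0\varrho^{\mathbb Z}$ for some
$\varphi_0\ne0$. If $\Omega\neq0$, then $|\varrho|\neq1$, so the exponent is well defined
and we take it for $h$. If all vertices are orientable, we use Lemma \ref{lem:height}(c).

The legs of $H$ on a face bounding the region are ends of lines of the region. Going
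around this face, $h$ changes by $-1$ at each $\psi$ and by $+1$ at each $\psib$, and
returns to its initial value.
\end{proof}

Let $\cB$ be the following abstract graph. It has a node for each component, a node for
each free region, and one \emph{root} standing for all the other regions. It has an edge
for each face of each component, joining the component to the region bounded by that face.
Since the surface is connected, so is $\cB$. Let $\kappa\ge0$ be its number of independent
cycles.

\begin{lemma}[Topological formula]\label{lem:top}
$\displaystyle d(S)=\sum_H\Big(2-\frac{N_H}2-4g_H\Big)-2\kappa$.
\end{lemma}

\begin{proof}
Counting edges and nodes gives $\kappa=\sum_H(F_H-1)-r(S)$. Hence
$d(S)=\sum_H(2F_H-2-L_H)-2\kappa$, and we conclude by \eqref{eq:euler}.
\end{proof}

If $S$ is the set of all lines, then $\kappa=B-1$ and $-2d(S)=N-4+8g+4(B-1)$. This is the
degree of convergence familiar from the $\Phi^4_4$ model \cite{GW}.

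\begin{lemma}[Power counting]\label{lem:pc}
Let $(G,\mu)$ be primitive and let $S=S_i$ be non-empty. Then $d(S)\le-1$, except possibly
in two cases.
\begin{enumerate}
\item $G$ is a planar regular four-point graph and $S$ contains all its lines. Then
$d(S)=0$.
\item $G$ is a balanced two-point graph and $S$ contains all the lines running along one
of its two segments. Then $d(S)\le1$, and $d(S)\le0$ unless $S$ contains all the lines of
$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A planar regular two-point component is balanced. As $G$ is a skeleton, such a component
is $G$ itself, and we are in case 2 with $d(S)=1$. Assume that there is none.

Let $n_2$ be the number of planar two-point components. Each has two broken faces, of
charges $1$ and $-1$. By Lemma \ref{lem:free} both bound regions that are not free, so the
component is joined to the root of $\cB$ by two edges. These cycles are independent, hence
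$\kappa\ge n_2$. Let $n'$ be the number of components with $N_H\ge6$ or $g_H\ge1$. Lemma
\ref{lem:top} gives
\[
d(S)\le n_2-n'-2\kappa\le-n'-\kappa .
\]
So $d(S)\le-1$ unless $\cB$ is a tree and all components are planar four-point graphs. In
that situation $d(S)=0$, and it remains to show that one of the two cases holds.

Suppose that a component $H$ is planar regular. It is not contractible. So either $H=G$,
which is case 1, or $G/H$ is a tadpole. One of the segments of a tadpole runs along no
line. The corresponding segment of $G$ runs only along lines of $H$, which is case 2.

Suppose now that $B_H\ge2$ for all components. Choose $H$ as far as possible from the root
of the tree $\cB$. Call \emph{outer} its face leading towards the root. Its other faces
bound free regions which are leaves of $\cB$. Let $\bar H$ consist of $H$ and the lines
and vertices of these regions. The legs of $\bar H$ are the legs of $H$ on its outer face.
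There is at least one, since $G$ is connected and has legs. There are fewer than four,
since $B_H\ge2$. The other faces of $H$ have charge zero by Lemma \ref{lem:free}, and so
the outer face has charge zero too. Therefore $\bar H$ is a two-point subgraph.

By Lemma \ref{lem:height}(b), $H$ has a height. Each leaf region has a function $h$ given
by Lemma \ref{lem:free}. Along the unique boundary of the region the two obey the same
rule, so they agree after adding a constant to $h$. Together they form a height on
$\bar H$. Since $G$ is a skeleton, $\bar H=G$. The outer face of $H$ is then the broken
face of $G$, and all lines along it are in $S$. This is case 2.
\end{proof}

\begin{rem}
Insert $n$ non-planar tadpoles in the line of a tadpole, and let $S$ consist of their $n$
loops. Between two consecutive loops lies a single face with the same line on both sides.
There \eqref{eq:phi} reads $(\alpha-\beta)\varphi=0$. So $d(S)=n-2$ if $\Omega=0$, which
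is the usual UV/IR mixing, whereas $d(S)=-n$ if $\Omega\neq0$.

The components in the last part of the proof are the two-two rings of \cite{CR} and the
critical components of \cite{VT}. In \cite[Lemma 4.1]{VT} a ring counts as divergent only
when a single line closes it. Our lines will be dressed, so a ring closed by any balanced
two-point graph is treated in the same way.
\end{rem}

\section{Renormalization}\label{sec:ren}

In the next two subsections we fix a graph $G$, symbols $a_l\in\cP^{-1}$ and sequences
$U^v\in\cU_k$, with $k\ge1$. Sums run over the attributions $\mu$ for which $(G,\mu)$ is
primitive. As in Lemma \ref{lem:bound}, all constants are bounded by products of seminorms
of these data. Every construction is therefore multilinear and continuous.

\subsection{The four-point function}

Let $G$ be a planar regular four-point skeleton with at least one line. Let $Y_j$ be the
sum of its kernels $\nu_G^\mu$ over the attributions with $\min\mu=j$. For a rotation
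invariant kernel $Y$, set
\[
\tau Y=\tfrac12\big\langle(1+R)Y,1\big\rangle\,\delta .
\]
Its tensor is $O(2)$-invariant. Summed over graphs, it is thus the kernel of one of the
vertices $V_\lambda$.

\begin{lemma}\label{lem:four}
The sequence $\displaystyle Z_j=-\sum_{0\le i\le j}\tau Y_i+\sum_{i>j}(1-\tau)Y_i$ belongs
to $\cU_{k'}$, where $k'=k|G|$.
\end{lemma}

\begin{proof}
Let $\min\mu=j$. All scales $i_l$ and $i_v$ are at least $j$, so $M^j\zeta$ is linear in
$(\tilde u,\tilde z)$ with bounded coefficients. Hence
$[\chi\circ\zeta]_n\le K|\chi|_{j,k',n}$. By Lemma \ref{lem:pc},
$\prod_iM^{d(S_i)}\le M^{-(\max\mu-j)}$. Lemma \ref{lem:bound} and \eqref{eq:sum} give,
for all $n$ and $\eps>0$,
\[
\|Y_j\|_{j,k',n}+M^j\|(1-R)Y_j\|_{j,k',n}\le KM^{\eps j}.
\]
In particular the first sum in $Z_j$ is $O(M^{\eps j})$. For $i>j$ write
\[
(1-\tau)Y_i=\big(Y_i-\langle Y_i,1\rangle\delta\big)+\tfrac12\big\langle(1-R)Y_i,1\big\rangle\delta .
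\]
By \eqref{eq:taylor} its norm at scale $j$ is at most $KM^{j-i}M^{\eps i}$. So the second
sum converges and is $O(M^{\eps j})$ as well. Finally
$(1-R)Z_j=\sum_{i>j}(1-R)Y_i$, whose norm at scale $j$ is $O(M^{(\eps-1)j})$.
\end{proof}

\subsection{The two-point function}

Let $G$ be a balanced two-point skeleton, not a tadpole. Its legs are at different
vertices, since otherwise the remaining vertices would form a balanced two-point subgraph.

Because of the rings, the smallest scale is not the right scale for $G$. We use instead the
scale of the translation $\zeta$ in \eqref{eq:zeta}. Let $q=q(\mu)$ be the largest $i$ such
that, on $\cV$, the form $\ell$ is a linear combination of the $u_l$ with $l\in S_i$.

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[(a)] If $v$ carries a leg, then $\min\mu\le q\le i_v$.
\item[(b)] There is $\xi\in\cV$, supported on lines of scale at most $q$, with
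$\ell(\xi)=1$.
\item[(c)] If $(G,\mu)$ is primitive, then
$\prod_{i\ge1}M^{d(S_i)}\le M^{\min\mu}M^{-(\max\mu-q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $q\ge\min\mu$. For each half-edge $e$ of $v$, let $h_e$ be the height of its
$\beta$-side. Put $t_e=\varrho^{-h_e}$ if $e$ is a $\psi$ and $t_e=-\varrho^{-h_e}$ if it
is a $\psib$. Let $e$ contribute $\alpha t_e$ to its $\alpha$-side and $-\beta t_e$ to its
$\beta$-side. A corner of height $h$ then receives $-\beta\varrho^{-h}$ from the half-edge
before it and $\beta\varrho^{-h}$ from the half-edge after it. These cancel.

Let $\xi^v_l$ be the sum of the $t_e$ over the ends of $l$ at $v$. The cancellation shows
that $\xi^v\in\cV$ and that $\ell(\xi^v)=-t_{e_0}\neq0$, where $e_0$ is the leg at $v$.
Since $\xi^v$ vanishes on $S_i$ for $i>i_v$, we get $q\le i_v$.

(b) The form $\ell$ is not a combination of the $u_l$ with $l\in S_{q+1}$. So it does not
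vanish on their common null space in $\cV$.

(c) If $S_i$ contains all the lines along a segment, then $i\le q$ by \eqref{eq:zeta}. So
Lemma \ref{lem:pc} gives $d(S_i)\le-1$ for $q<i\le\max\mu$. It also gives $d(S_i)\le0$ for
$\min\mu<i\le q$, and $d(S_i)\le1$ for $i\le\min\mu$.
\end{proof}

Let $\Sigma^q$ be the sum of the symbols $\Sigma_G^\mu$ over the attributions with a given
value of $q$. For a rotation invariant symbol $a$, set
\[
\tau a=a(0)+\tfrac12(1+R)\big(p\cdot\nabla a(0)\big).
\]
The matrix $a(0)$ commutes with $SO(2)$, so it is a combination of $1$ and $\sigma$. The
linear term is $O(2)$-invariant. It is a multiple of $\slashed p$, because the irreducible
representation $\hat O$ occurs only once in the $2\times2$ matrices. Thus $\tau a$ has the
form of the quadratic counterterm in \eqref{eq:bare}.

\begin{lemma}\label{lem:two}
The series $\sum_{q\ge0}(1-\tau)\Sigma^q$ defines an element of $\cP^1$.
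\end{lemma}

\begin{proof}
We first show that for all $\eta$, $n$ and $\eps>0$,
\begin{equation}\label{eq:Sq}
|\partial^\eta\Sigma^q(p)|+M^q\,|\partial^\eta(1-R)\Sigma^q(p)|
\le K\,\frac{M^{(1+\eps-|\eta|)q}}{(1+M^{-q}|p|)^{n}} .
\end{equation}
We have $\partial^\eta\Sigma^\mu_G(p)=I_G((\imath\zeta)^\eta e^{\imath p\cdot\zeta})$. In
$\zeta$, replace $\ell$ by its expression in terms of the $u_l$ with $l\in S_q$. By Lemma
\ref{lem:q}(a), $M^q\zeta$ is then linear in $(\tilde u,\tilde z)$ with bounded
coefficients. These coefficients, and the vector $\xi$ of Lemma \ref{lem:q}(b), can be
chosen in a finite set depending only on $G$ and $\Omega$.

The shift $u_l\to u_l+\xi_lx$, with $x\in\R^2$, preserves $d\varsigma$ and changes $\zeta$
into $\zeta+x$. Let $\Delta$ be the Laplacian in $x$. We use
\[
e^{\imath p\cdot\zeta}=(1+M^{-2q}p^2)^{-n'}(1-M^{-2q}\Delta)^{n'}e^{\imath p\cdot\zeta}
\]
and integrate by parts. Since $\xi$ is supported on scales at most $q$, the operator
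$M^{-q}\partial_x$ is a combination of the $\partial/\partial\tilde u_l$ with bounded
coefficients. Thus $\partial^\eta\Sigma_G^\mu(p)$ is
$M^{-q|\eta|}(1+M^{-2q}p^2)^{-n'}$ times a bounded linear combination of terms $I_D(X)$,
where
\[
X=(M^q\zeta)^{\eta'}e^{\imath p\cdot\zeta},\qquad\eta'\le\eta .
\]
The symbol $R\Sigma_G^\mu$ is given by the same combination of the $I'_D(X)$. Only the two
vertices with a leg contribute a variable $z$ to $\zeta$, so
$[X]_{|\eta|}\le K(1+M^{-q}|p|)^{2k}$. Take $n'$ large. Lemma \ref{lem:bound}, Lemma
\ref{lem:q}(c) and \eqref{eq:sum} now give \eqref{eq:Sq}. In the second term the gain
$M^{-\min\mu}$ of Lemma \ref{lem:bound} cancels the factor $M^{\min\mu}$ of Lemma
\ref{lem:q}(c).

Split $\Sigma^q$ into its even and odd parts under $R$. On the even part $\tau$ is the
Taylor polynomial of order one. On the odd part it is the Taylor polynomial of order zero.
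By \eqref{eq:Sq} and Lemma \ref{lem:taylor}, the subtracted even parts sum to an element of
$\Gamma^{1+\eps}$, and the subtracted odd parts to an element of $\Gamma^\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{The renormalized series.}
Let $C$ be for the moment an arbitrary element of $\cP^{-1}$. We define formal series
$\cC$ and $U$ in $\lambda$ by
\begin{align}
U_j&=\lambda\delta-\sum_{0\le i\le j}\tau Y_i+\sum_{i>j}(1-\tau)Y_i,\label{eq:flow}\\
\cC&=C+C\sh\Big(\sum_{q\ge0}(1-\tau)\Sigma^q\Big)\sh\cC .\label{eq:dyson}
\end{align}
Here $Y_i$ and $\Sigma^q$ are summed over all the graphs of the last two subsections, with
$\cC$ on the lines and $U$ on the vertices. These graphs have at least two vertices, and
$U=O(\lambda)$. So each order involves finitely many graphs, and only lower orders of $U$
and $\cC$.

By Lemmas \ref{lem:four} and \ref{lem:two} and induction on the order, the equations have a
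unique solution. Each coefficient of $\cC$ lies in $\cP^{-1}$, and each coefficient of $U$
lies in some $\cU_k$. They depend continuously on $C$. If
$\lambda_4=\lambda_5=\lambda_6=0$, Lemma \ref{lem:height}(c) shows in the same induction
that $U$ contains only orientable vertices. So \eqref{eq:H} remains true when $\Omega=0$.

Now define
\begin{equation}\label{eq:SN}
S_N=\delta_{N,2}\,\cC(\Pi)+\delta_{N,4}\,U_{-1}+\sum_{(G,\mu)}I^\mu_G(X_f).
\end{equation}
The sum is over the primitive pairs with $N$ legs in which $G$ is neither a balanced
two-point graph nor a planar regular four-point graph. The term $U_{-1}$ stands for the
vertex \eqref{eq:vertex}, summed over the cyclic orders of the legs. In the last two terms
$\cC(\Pi)$, or its transpose, is first applied to each test function.

For some $n$, $[X_f]_n$ is bounded by Schwartz seminorms of the test functions, uniformly
in $\mu$. By Lemmas \ref{lem:bound} and \ref{lem:pc}, the term $(G,\mu)$ is
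$O(M^{-(1-\eps)\max\mu})$, which is summable. So each coefficient of $S_N$ is a continuous
multilinear form in the test functions, and by the kernel theorem a tempered distribution.
\emph{It depends continuously on $C\in\cP^{-1}$.}

\paragraph{The counterterms.}
Let now $C=C_\Lambda$ be a Schwartz function. By \eqref{eq:dyson} so are the coefficients
of $\cC$, and their slices decay faster than any power of $M^{-i}$. Each term of $Y_i$ or
$\Sigma^i$ contains a line of scale at least $i$. So the series
\begin{equation}\label{eq:ct}
\lambda^\Lambda\delta=\lambda\delta-\sum_{i\ge0}\tau Y_i,\qquad
\delta Z\,\slashed p+\delta m+\delta m'\sigma=\Sigma_{\rm tad}+\sum_{q\ge0}\tau\Sigma^q
\end{equation}
converge, and we take them as definitions. Here $\Sigma_{\rm tad}$ is the sum of the
tadpoles with vertex $\lambda^\Lambda\delta$ and line $\cC$. The closed face of a tadpole
forces $u=0$. So $\Sigma_{\rm tad}$ is a constant, rotation invariant matrix, and the
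right-hand sides have the stated form.

Equations \eqref{eq:flow} and \eqref{eq:dyson} become
\begin{gather*}
U_j=\lambda^\Lambda\delta+\sum_{i>j}Y_i,\\
\cC=C+C\sh\Big(\Sigma_{\rm tad}+\sum_q\Sigma^q-\delta Z\,\slashed p-\delta m-\delta m'\sigma\Big)\sh\cC .
\end{gather*}
All sums over scales now converge absolutely and may be rearranged. By Lemma
\ref{lem:prim} and induction on the order, the first equation says that $U_j$ is the sum of
all planar regular four-point skeletons with vertices $\lambda^\Lambda\delta$ and with
slices of $\cC$ of scale greater than $j$ on the lines. By Lemma \ref{lem:prim} again,
$\Sigma_{\rm tad}+\sum_q\Sigma^q$ is the sum of all balanced two-point skeletons with
vertices $\lambda^\Lambda\delta$ and lines $\cC$. Similarly, the last two terms of
\eqref{eq:SN} are the sum of all other skeletons.

Count the quadratic counterterm as one more insertion. By Lemma \ref{lem:skel}, the sum of
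all chains of insertions of the theory \eqref{eq:bare}, joined by propagators, satisfies
the second equation. That equation has a unique formal solution, so this sum is $\cC$. By
Lemma \ref{lem:skel} once more, \eqref{eq:SN} is the sum of all connected graphs of the
cut-off theory. In other words,
\[
S_N^\Lambda=S_N\big|_{C=C_\Lambda}.
\]

\paragraph{The limit.}
Since $C_\Lambda\to C$ in $\cP^{-1}$ and $S_N$ is continuous on that space, each
coefficient of $S^\Lambda_N$ converges. The limit depends only on $C$, which proves (iii).
Statement (ii) follows from the induction above.

For (i), note that $C_\Lambda$ is odd in $p$ when $m=0$. The change
$(u,z)\to(-u,-z)$ preserves $d\varsigma$ and $Q$. Four-point graphs have an even number of
lines and two-point graphs an odd number. By induction on the order, $U_j$ and $Y_j$ are
even in $z$, while $\Sigma^q$ and $\cC$ are odd in $p$. Hence $\Sigma^q(0)=0$ and
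$\Sigma_{\rm tad}=0$, and so $\delta m=\delta m'=0$. \qed

\section{Conclusion}

A constant magnetic field suffices to make the non-commutative Gross-Neveu model
renormalizable with all its quartic interactions. The counterterms are the six couplings,
the wave function and, in the massive case, the two terms $\psib\psi$ and
$\psib\,\imath\gamma^0\gamma^1\psi$ already met in \cite{VT}. The field strength $\Omega$
is not renormalized, because balanced two-point graphs are functions of $\Pi$ and all
other two-point graphs need no counterterm.

With $N_c$ colours the proof is the same, the group $O(2)$ being replaced by
$O(2)\times O(N_c)$. The couplings are then those in which the spin indices and the colour
indices are paired independently.

We make no claim for non-orientable interactions at $\Omega=0$, where the power counting
fails, nor for $m=\Omega=0$, where the propagator lacks infrared decay. At $\Omega=\pm1$
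the face constraints degenerate and some graphs are infinite even with the cut-off; the
one-loop coefficients of \cite{LVW} have a corresponding pole. We have not estimated the
growth of the coefficients with the order.

\appendix

\section{Contraction of subgraphs}\label{app:comb}

For a non-empty set $X$ of vertices of a graph, let $N(X)$ be the number of half-edges at
$X$ which are not paired inside $X$. It is even and positive. If $N(X)=2$, then $X$ spans
a connected subgraph. Every two-point subgraph is spanned by such a set.

\begin{proof}[Proof of Lemma \ref{lem:skel}]
A two-point graph is a chain of one-particle irreducible ones. By Lemma \ref{lem:height}
it is balanced if and only if they all are.

Two insertions $X,X'$ in a graph are nested or disjoint. Suppose not. The elementary cut
inequalities
\begin{align*}
N(X\cap X')+N(X\cup X')&\le N(X)+N(X')=4,\\
N(X\setminus X')+N(X'\setminus X)&\le N(X)+N(X')=4
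\end{align*}
give $N(X\cap X')=N(X\setminus X')=2$. As $N(X)=2$, exactly one line joins these two parts
of $X$, contrary to irreducibility.

So the maximal proper insertions are disjoint. If the graph is itself an insertion, they
contain none of its legs, again by irreducibility. Remove them all. A proper insertion of
the remaining graph would, by Lemma \ref{lem:height}(d), come from a proper insertion of
the original graph contained in none of the maximal ones. This is impossible, so the
remaining graph is a skeleton. Conversely, the same argument shows that insertions placed
on a skeleton are exactly the maximal proper insertions of the resulting graph.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $H$ be a planar regular four-point subgraph of $G$. If $G$ is a skeleton, so are $H$
and $G/H$. If $H$ and $G/H$ are skeletons and $G/H$ is not a tadpole, then $G$ is a
skeleton.
\end{lemma}

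\begin{proof}
By Lemma \ref{lem:height}(d), the proper balanced two-point subgraphs of $G/H$ correspond
to those of $G$ which contain $H$ or are disjoint from it. This proves the first statement.

For the second, let $X$ be a proper balanced two-point subgraph of $G$. By the above it
splits the vertices of $H$ into two non-empty sets, $A=H\cap X$ and $A'$. Since $H$ is a
balanced skeleton, it has no two-point subgraph at all. So $N(A)\ge4$ and $N(A')\ge4$,
computed in $H$. If $t$ lines of $H$ join $A$ to $A'$, then $N(A)+N(A')=4+2t$. These lines
are legs of $X$, so $t\le2$. Therefore $t=2$, the set $A$ is connected in $H$, and it
carries two legs of $H$. These two are not legs of $X$.

If $X\setminus A$ were non-empty, it would be attached only to these two legs. It would be
a proper balanced two-point subgraph of $G/H$, which is excluded. So a line $l$ joins the
two legs. The heights of $X$ and of $H$ agree on the connected graph $A$ up to a constant.
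Hence $H$ together with $l$ is a balanced two-point graph. Its image in $G/H$ is a tadpole.
This image must be all of $G/H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prim}]
Two components of the sets $S_i$ are nested or have no vertex in common. So the maximal
contractible ones are disjoint. Contract them, and let $(G',\mu')$ be the result. The graph
$G'$ has a line and is not a tadpole. By Lemma \ref{lem:subst}, $G'$ and the contracted
graphs $H_v$ are skeletons. Since $H_v$ is a component of some $S_i$, its scales exceed
$i_v$.

Now start from any data as in the statement, without assuming that $(G',\mu')$ is
primitive, and substitute the $H_v$ to obtain $(G,\mu)$. Each $H_v$ with a line is a
contractible component, at scale $i_v+1$. A component of $S_i$ in $G$ which contains a line
of $G'$ at $v$ has $i\le i_v$, so it contains all of $H_v$. Thus the components in $G$
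either lie inside some $H_v$, or are obtained by substitution from the components in $G'$.
In the second case one is contractible if and only if the other is. It follows that the
$H_v$ having a line are the maximal contractible components of $(G,\mu)$ exactly when
$(G',\mu')$ is primitive.

Finally $G$ is a skeleton, by Lemma \ref{lem:subst} applied to one vertex at a time. So
the two constructions are inverse to each other. The last assertion follows from Lemma
\ref{lem:height}(d) and from the inequalities on the scales.
\end{proof}

\section{The propagator}\label{app:prop}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
The operator $\slashed\Pi$ is skew-adjoint and $\slashed\Pi^2=-\Pi^2+b\sigma$. So
\[
(\slashed\Pi+m)^{-1}=\int_0^\infty dt\,e^{-tm^2}(m-\slashed\Pi)\,e^{-t\Pi^2}e^{tb\sigma}.
\]
For $m=0$ the right-hand side vanishes on the zero modes and is the inverse on their
complement. By Mehler's formula, $e^{-t\Pi^2}$ has the symbol $e^{-t_bp^2}/\cosh bt$.
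Hence $e^{-t\Pi^2}e^{tb\sigma}$ has the symbol $(1+bt_b\sigma)e^{-t_bp^2}$. From
$p_\mu\sh a=p_\mu a+\frac{\imath b}2\epsilon_{\mu\nu}\partial_\nu a$ we get
\[
\slashed p\sh e^{-t_bp^2}=(1+bt_b\sigma)\,\slashed p\,e^{-t_bp^2}.
\]
As $\sigma$ anticommutes with $\slashed p$, this gives \eqref{eq:C}.

For $t\ge1$ the Schwartz seminorms of the integrand decay exponentially. This is due to
$e^{-tm^2}$ if $m\ne0$, and to $1-b^2t_b^2$ if $m=0$. For $t\le1$, $t_b$ is comparable to
$t$. The derivative $\partial^\eta$ of the integrand is then bounded by
$Kt^{(|\eta|-1)/2}(1+t\jp^2)^{-n}$ for every $n$. For $\Lambda\ge1$ and $0<\eps<1$, its
integral over $t\le\Lambda^{-2}$ is at most $K\Lambda^{-\eps}\jp^{-1-|\eta|+\eps}$. The
integrand is rotation invariant. Its only part that is odd under $R$ is the term in
$\sigma$, which has an additional factor $t^{3/2}$ in this bound.
\end{proof}

\section{Summation of Taylor remainders}

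\begin{lemma}\label{lem:taylor}
Let $r\in\{0,1\}$ and $r<s<r+1$. Suppose that for all $\eta$ and $n$,
\[
|\partial^\eta a_q(p)|\le K_{\eta,n}M^{(s-|\eta|)q}(1+M^{-q}|p|)^{-n},\qquad q\ge0 .
\]
Let $t_q$ be the Taylor polynomial of $a_q$ of order $r$ at $p=0$. Then
$\sum_q(a_q-t_q)\in\Gamma^s$. Each of its seminorms is bounded in terms of finitely many
$K_{\eta,n}$.
\end{lemma}

\begin{proof}
Fix $p$ and $\eta$. For $M^q\le\jp$ we bound the two terms separately. First,
$|\partial^\eta a_q|\le KM^{(s-|\eta|)q}(M^q/\jp)^n$, and for large $n$ these add up to at
most $K\jp^{s-|\eta|}$. Second,
$|\partial^\eta t_q|\le K\sum_{|\eta|\le j\le r}|p|^{j-|\eta|}M^{(s-j)q}$. These have the
same total, because $s>r$.

For $M^q>\jp$, Taylor's formula bounds $\partial^\eta(a_q-t_q)$ by
$K|p|^{r+1-|\eta|}M^{(s-r-1)q}$ if $|\eta|\le r+1$, and by $KM^{(s-|\eta|)q}$ otherwise.
Since $s<r+1$, the sum is again at most $K\jp^{s-|\eta|}$.
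\end{proof}

\end{document}
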